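# A short proof of the limit theorems for iterated random topical operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merlet proved a central limit theorem for i.i.d. products of topical operators with the memory loss property, including a variance formula and an algebraic criterion for zero variance. We derive the whole theorem from the classical i.i.d. central limit theorem, using a topical function that turns the orbit into a martingale. We also give short direct proofs of his four companion theorems: the Berry–Esseen bound, the local limit theorem, the renewal theorem and the large deviation estimate. Several hypotheses are weakened, and the vector Berry–Esseen rate improves to $n^{-1/2}$.

## 1. Results

### Setting

A map $\mathbb R^d\to\mathbb R^d$ or $\mathbb R^d\to\mathbb R$ is *topical* if it preserves the coordinatewise order and commutes with adding a constant to all coordinates. Write $\mathbf 1=(1,\dots,1)$, $\|x\|=\max_i|x_i|$ and $[x]=\max_i x_i-\min_i x_i$. Let $\bar x$ be the class of $x$ modulo $\mathbb R\mathbf 1$. A function of $x$ is *projective* if it depends only on $\bar x$. A topical operator $\theta$ has *rank one* if $\overline{\theta x}$ does not depend on $x$.

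Let $A=A_1,A_2,\dots$ be i.i.d. topical operators and let $X_0$ be independent of them. Put $P_n=A_n\cdots A_1$ and $X_n=P_nX_0$. Throughout we assume the *memory loss property*: for some $N$, $P_N$ has rank one with positive probability.

Let $S$ be the support of the law of $A$ for locally uniform convergence, and let $T$ be the semigroup generated by $S$. Call the sequence *$(a,b)$-arithmetic* if there is a rank-one $\theta$ such that
$$(\theta B\theta'-\theta\theta')(\mathbb R^d)\subset(a+b\mathbb Z)\mathbf 1\quad\text{for all }B\in S\text{ and all rank-one }\theta'\in T.$$
It is *algebraically non-arithmetic* if this holds for no real $a,b$.

Fix a topical $\phi:\mathbb R^d\to\mathbb R$, without loss of generality with $\phi(0)=0$. Put $s(A)=\sup_x|\phi(Ax)-\phi(x)|$. The two moment hypotheses are
$$(\mathrm I_p)\quad s(A)\in L^p,\qquad\qquad(\mathrm{II}_p)\quad \|A0\|\in L^p.$$

### The main theorem

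**Theorem 1.** *Assume $(\mathrm I_2)$ or $(\mathrm{II}_2)$. There are $\gamma\in\mathbb R$ and $\sigma\ge0$ with the following properties.*

*(a) For every $X_0$, $(X_n-n\gamma\mathbf 1)/\sqrt n$ converges in law to $Z\mathbf 1$, where $Z\sim\mathcal N(0,\sigma^2)$.*

*(b) $\frac1n\mathbb E(\phi(X_n)-\phi(X_0)-n\gamma)^2\to\sigma^2$, for every $X_0$ under $(\mathrm I_2)$ and for $X_0\in L^2$ under $(\mathrm{II}_2)$. The term $\phi(X_0)$ may be deleted if it lies in $L^2$.*

*(c) If $\sigma=0$, the sequence is $(\gamma,0)$-arithmetic, and every rank-one $\theta\in T$ witnesses this. Conversely, if it is $(a,0)$-arithmetic, then $\sigma=0$ and $a=\gamma$.*

By (a), $\gamma$ is the Lyapunov exponent. Theorem 1 contains [M1, Theorem 2.1]. There, (b) is printed without the term $\phi(X_0)$ and, under $(\mathrm I_2)$, without a condition on $X_0$. The condition $\phi(X_0)\in L^2$ must be understood, since otherwise the printed expectation is infinite.

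### The companion theorems

Let $\mathcal C$ be the Banach space of bounded continuous complex projective functions, and put
$$L_tg(x)=\mathbb E\big[e^{it(\phi(Ax)-\phi(x))}g(Ax)\big].$$
These are the Fourier kernels of [M1], where they act on an isometric copy of $\mathcal C$. Let $\nu$ be the stationary law of $\bar X_n$, constructed in Section 2, and set $\alpha(F)=\iint F(x+r\mathbf 1)\,dr\,d\nu(\bar x)$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (rate).** *Assume $(\mathrm I_3)$ or $(\mathrm{II}_6)$, and $\sigma>0$. There is $C$ such that, for all $X_0$ and $n\ge1$,*
$$\sup_{u\in\mathbb R}\big|\mathbb P(\phi(X_n)-\phi(X_0)-n\gamma\le\sigma u\sqrt n)-\Phi(u)\big|\le \frac{C(1+\mathbb E\|X_0\|^3)}{\sqrt n}.$$
*If $\|A0\|\in L^2$, the same bound holds for $\sup_{u\in\mathbb R^d}|\mathbb P(X_n-n\gamma\mathbf 1\le\sigma u\sqrt n)-\Phi(\min_iu_i)|$.*

**Theorem 3 (local limit).** *Assume $(\mathrm I_2)$ or $(\mathrm{II}_2)$. Assume that the sequence is algebraically non-arithmetic, or that $L_t$ has spectral radius less than $1$ for all $t\ne0$. Then $\sigma>0$ and, for all $X_0$ and $F\in C_c(\mathbb R^d)$,*
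$$\sup_{u\in\mathbb R}\Big|\sigma\sqrt{2\pi n}\;\mathbb EF(X_n-(n\gamma+u)\mathbf 1)-e^{-u^2/(2n\sigma^2)}\alpha(F)\Big|\to0.$$

**Theorem 4 (renewal).** *Assume $(\mathrm I_2)$, $\gamma>0$, and that $I-L_t$ is invertible on $\mathcal C$ for all $t\ne0$. For all $X_0$ and $F\in C_c(\mathbb R^d)$, the sum $\sum_{n\ge1}\mathbb EF(X_n-a\mathbf 1)$ tends to $\alpha(F)/\gamma$ as $a\to+\infty$ and to $0$ as $a\to-\infty$.*

**Theorem 5 (large deviations).** *Assume that $s(A)$ has an exponential moment and $\sigma>0$. There is a strictly convex $J\ge0$, defined near $0$ and vanishing only at $0$, such that for bounded $X_0$ and small $\varepsilon>0$,*
$$\tfrac1n\log\mathbb P\big(\pm(\phi(X_n)-n\gamma)>n\varepsilon\big)\to-J(\pm\varepsilon).$$

These contain [M1, Theorems 2.2–2.5]. The vector bound in [M1] has rate $n^{-l/(2l+2)}$ and is finite only if $\|A0\|\in L^l$, where $l\ge3$. The Gaussian factor in the local theorem of [M1] is $\mathbb E\,e^{-(u+\phi(X_0))^2/(2n\sigma^2)}$. It differs from ours by at most $\mathbb E\min(1,|\phi(X_0)|/(\sigma\sqrt n))$, which tends to $0$.

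### Earlier proofs

Resing et al. [R] proved a central limit theorem for bounded max-plus matrices under a uniform recurrence assumption. Merlet [M1] obtained his theorems from two spectral theories of Hennion and Hervé: the monograph [HH1] in case (I), and the weighted Lipschitz theory of [HH2] in case (II).

He later proved Theorem 1(a) under $(\mathrm{II}_2)$, even for mixing sequences [M2]. That proof uses Ishitani's central limit theorem for subadditive processes, which rests on the Billingsley–Ibragimov theorem. It does not cover $(\mathrm I_2)$, and it refers to [M1] for (b) and (c).

There are also general tools. The theory of almost additive cocycles [MS] offers a route to (a) and (b) through the Efron–Stein inequality and a multiscale decomposition. General Berry–Esseen theorems under low moments appear in [HP, J], with much longer proofs.

### What is new

The main contribution is the proof. Sections 2 and 3 prove all of Theorem 1, under both hypotheses at once, from the i.i.d. central limit theorem. They need no operator theory, ergodic theorem, central limit theorem for dependent variables, or description of the support of $\nu$.

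Sections 4–8 prove the companion theorems. They use Esseen's inequality, basic Fourier analysis, the Stone–Weierstrass theorem and the implicit function theorem. No result of [M1, M2, HH1, HH2] is used anywhere.

The statements also improve on [M1]:

| | [M1] | Here |
|---|---|---|
| Theorem 1(b), (c), case (II) | $A0\in L^{6+\epsilon}$, $X_0\in L^{3+\epsilon}$ | $A0,X_0\in L^2$ |
| Vector rate | $n^{-l/(2l+2)}$ | $n^{-1/2}$ |
| Local theorem, case (II) | $A0\in L^{4+\epsilon}$, $X_0$ bounded | $A0\in L^2$, any $X_0$ |

Several ideas are borrowed. Backward coupling is due to Mairesse [Ma], and its moment bound appears in [M2]. Lemma 1 is a form of Gordin's martingale approximation [G], analogous to the harmonic quasimorphisms of [BH]. Conditioning on separating blocks, as in Lemma 2, is a known device (see [J]); here rank-one blocks make it exact. The test functions of Section 6 are classical [B, Chapter 10].

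Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Elementary facts

**Topical maps.** If $f:\mathbb R^d\to\mathbb R$ is topical, then
$$\min_i(x_i-y_i)\le f(x)-f(y)\le\max_i(x_i-y_i).\tag{1}$$
Hence topical operators are nonexpansive for $\|\cdot\|$ and for the seminorm $[\cdot]$. In particular, composition is continuous. Also, two real topical functions that agree at $0$ differ at $x$ by at most $[x]$.

A product with a rank-one factor has rank one. If $\theta,\theta'$ have rank one and $B,B'$ are topical, then
$$\theta B\theta'-\theta B'\theta'\ \text{ is a constant map with value in }\mathbb R\mathbf 1.\tag{2}$$
Indeed, $\theta B-\theta B'$ is projective with values in $\mathbb R\mathbf 1$, and $\overline{\theta'x}$ is constant.

**Forward coupling.** Let $\tau$ be the first $n\ge1$ for which $P_n$ has rank one. Considering disjoint blocks of length $N$ gives $\mathbb P(\tau>n)\le Ce^{-cn}$. The event $\{\tau\ge k\}$ is independent of $A_k$, so for any function $u\ge0$,
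$$\Big\|\sum_{k\le\tau}u(A_k)\Big\|_p\le\|u(A)\|_p\sum_{k\ge1}\mathbb P(\tau\ge k)^{1/p}\le C\|u(A)\|_p.\tag{3}$$
For $n\ge\tau$, the vector $P_nx-P_ny$ is a multiple of $\mathbf 1$ that does not depend on $n$. Therefore, for all $n,x,y$,
$$\big|(\phi(P_nx)-\phi(x))-(\phi(P_ny)-\phi(y))\big|\le K:=2\sum_{k\le\tau}s(A_k).\tag{4}$$
Under $(\mathrm I_2)$, (3) gives $K\in L^2$.

**Backward coupling.** Extend the sequence to an i.i.d. family $(A_n)_{n\in\mathbb Z}$. Let $m\ge1$ be minimal such that $A_0A_{-1}\cdots A_{1-m}$ has rank one. Put
$$Y=A_0A_{-1}\cdots A_{1-m}0,\qquad Y_n=P_nY.$$
Then $\bar Y_n$ is the eventual value of $\overline{A_nA_{n-1}\cdots A_{-j}0}$ as $j\to\infty$, so its law $\nu$ does not depend on $n$. Since $\bar X_n=\bar Y_n$ for $n\ge\tau$, the sequence $[X_n]$ is tight.

We have $[Y]\le\sum_{k=1}^m[A_{1-k}0]$. Under $(\mathrm{II}_p)$, (3) applied to the reversed sequence gives $[Y]\in L^p$. Since $[P_nx]\le[Y_n]+[Y]+[x]$, it follows that
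$$\sup_n\big\|[P_nx]\big\|_p\le C+[x]\qquad\text{under }(\mathrm{II}_p).\tag{5}$$

## 3. Proof of Theorem 1

**Lemma 1.** *There are $\gamma\in\mathbb R$ and a topical $h:\mathbb R^d\to\mathbb R$ with $h(0)=0$ such that*
$$\mathbb E\,h(Ax)=h(x)+\gamma\quad\text{for all }x.$$
*Under $(\mathrm I_2)$, $h-\phi$ is bounded.*

*Proof.* Put $h_n(x)=\mathbb E[\phi(P_nx)-\phi(P_n0)]$. The integrand is topical in $x$, bounded by $\|x\|$, and independent of $n$ once $n\ge\tau$. So $h_n$ converges pointwise to a topical function $h$.

Conditioning on $A_1$ gives $h_{n+1}(x)=\mathbb E[h_n(Ax)-h_n(A0)]$. This integrand is again bounded by $\|x\|$, so
$$h(x)=\mathbb E[h(Ax)-h(A0)].$$
Under $(\mathrm I_2)$, (4) with $y=0$ gives $|h-\phi|\le\mathbb EK$. Thus $h(A0)$ is integrable under either hypothesis, and we take $\gamma=\mathbb E\,h(A0)$. ∎

Replacing $A_n$ by $A_n-\gamma\mathbf 1$, **we assume $\gamma=0$ from now on, except in Section 7.**

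The increment $\xi(A,x)=h(Ax)-h(x)$ is projective in $x$ and satisfies
$$|\xi(A,x)|\le s(A)+C\ \text{ under }(\mathrm I_2),\qquad|\xi(A,x)|\le\|A0\|+[x]\ \text{ always}.\tag{6}$$
So $M_n=h(Y_n)-h(Y)$ is a martingale with identically distributed, square-integrable increments. Hence
$$\mathbb EM_n^2=n\sigma^2,\qquad\text{where }\sigma^2:=\mathbb E\,\xi(A,Y)^2.\tag{7}$$

**Proof of (b).** For $f=\phi$ or $f=h$, and $X_0$ as in (b), we claim that
$$\sup_n\|f(X_n)-f(X_0)-M_n\|_2<\infty.\tag{8}$$
Under $(\mathrm I_2)$, (4) bounds the variable inside the norm by $K+4\|h-\phi\|_\infty$.

Under $(\mathrm{II}_2)$, apply (1) to $f\circ P_n$ and to $f$. This shows that $f(X_n)-f(X_0)$ is within $[X_0-Y]$ of $f(Y_n)-f(Y)$, which is within $[Y_n]+[Y]$ of $M_n$.

This proves (8), and (b) follows from (7) and (8).

**Proof of (a).** Fix $k$. The variables $Z_j=h(A_{jk}\cdots A_{(j-1)k+1}0)$ are i.i.d., and they are centred by Lemma 1. By stationarity and (8) with $X_0=0$, the errors
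$$Z_j-(M_{jk}-M_{(j-1)k})$$
have $L^2$ norm at most $C$, uniformly in $j$ and $k$. They are martingale differences, hence orthogonal. With $\sigma_k=\|Z_1\|_2/\sqrt k$, we obtain
$$\Big\|M_n-\sum_{j\le n/k}Z_j\Big\|_2\le C\sqrt{n/k}+\sigma\sqrt k,\qquad|\sigma_k-\sigma|\le C/\sqrt k.$$
The i.i.d. central limit theorem now gives
$$\limsup_n\big|\mathbb Ee^{itM_n/\sqrt n}-e^{-\sigma_k^2t^2/2}\big|\le C|t|/\sqrt k.$$
Letting $k\to\infty$ shows that $M_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. Finally,
$$\|X_n-M_n\mathbf 1\|\le\|X_0-Y\|+[Y_n]+|h(Y)|,$$
and the right side is tight. This proves (a).

**Proof of (c).** Suppose $\sigma=0$. By (7), $h(P_nY)=h(Y)$ almost surely for all $n$. By Fubini, the same holds with $Y$ replaced by some fixed $y$. By continuity, $h(Dy)=h(y)$ for all $D\in T$.

Let $B\in S$, and let $\theta,\theta'\in T$ have rank one; such elements exist by memory loss. By (2), $\theta B\theta'-\theta\theta'=\beta\mathbf 1$ for some $\beta$. Then $\beta=h(\theta B\theta'y)-h(\theta\theta'y)=0$, as required.

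Conversely, let $\theta$ witness $(a,0)$-arithmeticity. Take $X_0=\theta'0$ with $\theta'\in T$ of rank one. Almost surely each $P_n\theta'$ is a rank-one element of $T$, so $\theta X_n=\theta X_0+na\mathbf 1$ by induction. Since $\|\theta X_n-X_n\|\le\|\theta0\|+[X_n]$, the sequence $X_n-na\mathbf 1$ is tight. By (a), this forces $\sigma=0$ and $a=\gamma$. ∎

The main theorem is proved. The rest of the paper treats its companions.

## 4. Two tools

For projective $g$, put $Q_tg(x)=\mathbb E[e^{it\xi(A,x)}g(Ax)]$ and $Q=Q_0$. Then
$$Q_t^ng(x)=\mathbb E\big[e^{it(h(P_nx)-h(x))}g(P_nx)\big].$$

**The Poisson equation.** Since $g(P_nx)=g(Y_n)$ for $n\ge\tau$, Cauchy–Schwarz gives
$$|Q^ng(x)-\nu(g)|\le Ce^{-cn}\big(\|g(P_nx)\|_2+\|g(Y)\|_2\big).\tag{9}$$
Thus $Rg=\sum_{n\ge0}(Q^ng-\nu(g))$ defines a bounded operator on $\mathcal C$, and $(I-Q)Rg=g-\nu(g)$.

**Decay of characteristic functions.**

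**Lemma 2.** *If $\sigma>0$, there are $\delta,C,c>0$ such that, for all $n$, $x$ and measurable projective $g$ with $g(P_nx)\in L^2$,*
$$|Q_t^ng(x)|\le Ce^{-cnt^2}\|g(P_nx)\|_2\qquad(|t|\le\delta).\tag{10}$$
*If the sequence is algebraically non-arithmetic, then $\sigma>0$ and (10) holds for every $\delta$, with $C,c$ depending on $\delta$.*

*Proof.* Fix $k\ge1$. Take independent $\Theta,\Theta',B,\tilde B$, the first two distributed as $P_N$ and the last two as $P_k$. If $\Theta$ and $\Theta'$ both have rank one, use (2) to define $V_k$ by
$$\Theta B\Theta'-\Theta\tilde B\Theta'=V_k\mathbf 1.$$
Otherwise put $V_k=0$. Given $\Theta$ and $\Theta'$, the variable $V_k$ is a difference of two i.i.d. variables. So $\kappa_k(t)=\mathbb Ee^{itV_k}$ lies in $[0,1]$.

*Step 1: resampling.* Cut $P_n$ into $m=\lfloor n/(k+2N)\rfloor$ blocks $\Theta_jB_j\Theta_j'$ of the above shape, and a remainder. Call $B_j$ *free* if $\Theta_j$ and $\Theta'_j$ both have rank one. Let $\mathcal G$ be the $\sigma$-field recording all factors except the free ones.

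Replace the free factors by independent copies to obtain $\tilde P_n$. Given $\mathcal G$, the products $P_n$ and $\tilde P_n$ are i.i.d. Additive constants pass through topical maps, so
$$P_n-\tilde P_n=(V^{(1)}+\dots+V^{(m)})\mathbf 1,$$
where the $V^{(j)}$ are i.i.d. copies of $V_k$. For the same reason, $g(P_nx)$ does not depend on the free factors, so it is $\mathcal G$-measurable. By Cauchy–Schwarz,
$$|Q_t^ng(x)|^2\le\|g(P_nx)\|_2^2\;\mathbb E\big|\mathbb E[e^{ith(P_nx)}\mid\mathcal G]\big|^2=\|g(P_nx)\|_2^2\;\kappa_k(t)^m.\tag{11}$$

*Step 2: if $V_k\in b\mathbb Z$ almost surely for every $k$, then the sequence is $(a,b)$-arithmetic for some $a$.*

By Fubini, there are fixed rank-one $\theta,\theta_0$ and constants $a_k$ such that $h(\theta P_k\theta_00)\in a_k+b\mathbb Z$ almost surely, for every $k$. By continuity, this remains true with $P_k$ replaced by any product of $k$ elements of $S$.

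Let $D\in S$ and let $\theta'\in T$ have rank one. Write $\theta D\theta'-\theta\theta'=\beta\mathbf 1$. Evaluating at the points $D^j\theta_00$, $j\ge0$, gives
$$\beta\equiv a_{k+1}-a_k\pmod{b\mathbb Z}\quad\text{for all large }k.$$
So the class of $\beta$ modulo $b\mathbb Z$ does not depend on $D$ or $\theta'$, as claimed.

*Step 3: conclusion.* Suppose $\sigma>0$. By Theorem 1(c) and Step 2 with $b=0$, some $V_k$ is not almost surely zero. Fatou's lemma gives $\liminf_{t\to0}(1-\kappa_k(t))/t^2>0$. So (11) yields (10) for small $\delta$.

Suppose the sequence is algebraically non-arithmetic. Then $\sigma>0$ by Theorem 1(c). For each $t_0\neq0$, Step 2 with $b=2\pi/t_0$ gives a $k$ with $\kappa_k(t_0)<1$. So (11) gives uniform exponential decay near $t_0$, and compactness finishes the proof. ∎

## 5. Proof of Theorem 2

By conditioning, we may assume that $X_0=x$ is fixed. Define the weight $W=1$ under $(\mathrm I_3)$, and $W(y)=1+[y]$ under $(\mathrm{II}_6)$. By (5) and (6),
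$$\|\xi(A,y)\|_3\le CW(y),\qquad\sup_n\|W(P_ny)\|_6\le CW(y).\tag{12}$$

**An approximate eigenfunction.** Let $q(y)=\mathbb E\,\xi(A,y)^2$, so that $q\le CW^2$ and $\nu(q)=\sigma^2$. By (9) and (12), the series $v=\frac12\sum_{n\ge0}(Q^nq-\sigma^2)$ converges, with
$$|v|\le CW^2,\qquad v-Qv=(q-\sigma^2)/2.$$
Put $w_t=1-t^2v$ and $\rho_t=e^{-\sigma^2t^2/2}$. Since $\mathbb E\,\xi(A,y)=0$, Taylor's formula and (12) give, for $|t|\le1$,
$$Q_tw_t=1-t^2(q/2+Qv)+O(|t|^3W^3)=\rho_tw_t+r_t,\qquad|r_t|\le C|t|^3W^3.$$
Take $\delta\le1$ in Lemma 2. For $|t|\le\delta$, telescoping and then using (10) and (12) gives
$$|Q_t^nw_t(x)-\rho_t^nw_t(x)|=\Big|\sum_{j<n}\rho_t^{n-1-j}Q_t^jr_t(x)\Big|\le Cn|t|^3e^{-cnt^2}W(x)^3.\tag{13}$$

**Smoothing.** Let $g$ be real and projective. The variable $U=h(P_nx)-h(x)+g(P_nx)$ has characteristic function $\chi(t)=Q_t^n(e^{itg})(x)$. Apply (10) to $e^{itg}-w_t$, whose modulus is at most $|tg|+Ct^2W^2$. Together with (13), this gives
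$$|\chi(t)-\rho_t^n|\le C|t|(1+nt^2)e^{-cnt^2}\big(W(x)^3+\|g(P_nx)\|_2\big)\qquad(|t|\le\delta).$$
Esseen's inequality [P, Chapter 5] states that
$$\sup_u|\mathbb P(U\le\sigma u\sqrt n)-\Phi(u)|\le C\int_{-\delta}^{\delta}\frac{|\chi(t)-\rho_t^n|}{|t|}\,dt+\frac{C}{\delta\sigma\sqrt n}.$$
The right side is at most $C\big(W(x)^3+\|g(P_nx)\|_2\big)/\sqrt n$.

**Choice of $g$.** For the scalar bound, take $g=\phi-h+h(x)-\phi(x)$. Then $U=\phi(X_n)-\phi(x)$.

For the vector bound, given $u\in\mathbb R^d$, put
$$f(y)=\max_i\big(y_i-\sigma\sqrt n\,(u_i-\min_ju_j)\big).$$
This function is topical and vanishes at $0$. Moreover, $y\le\sigma u\sqrt n$ if and only if $f(y)\le\sigma\sqrt n\min_ju_j$. Take $g=f-h+h(x)$, so that $U=f(X_n)$.

In both cases $|g(y)|\le[y]+2\|x\|$, and in the scalar case under $(\mathrm I_3)$ we also have $|g|\le C$. Using (5) when $\|A0\|\in L^2$, we get $\|g(P_nx)\|_2\le C(1+\|x\|)$, uniformly in $n$ and $u$. Both bounds follow. ∎

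## 6. Proof of Theorem 3

**Test functions.** Let $\mathcal K$ be the algebra of integrable functions $\psi(r)=\int e^{itr}\hat\psi(t)\,dt$ with $\hat\psi\in C_c(\mathbb R)$. It contains the strictly positive function $\psi_0(r)=(\sin^2r+\sin^2\pi r)/r^2$ and its translates. A *test function* is a function
$$F(x)=g(x)\psi(h(x)),\qquad g\in\mathcal C,\ \psi\in\mathcal K.$$
For such $F$, we have $\alpha(F)=\nu(g)\int\psi=2\pi\nu(g)\hat\psi(0)$.

The map $x\mapsto(\bar x,h(x))$ is a homeomorphism onto $(\mathbb R^d/\mathbb R\mathbf 1)\times\mathbb R$. By Stone–Weierstrass, every function in $C_c(\mathbb R^d)$ is therefore a uniform limit of finite sums of test functions.

Given $F\in C_c(\mathbb R^d)$, approximate $F/(\psi_0\circ h)$ in this way and multiply back. This gives a finite sum $F_\varepsilon$ of test functions with $|F-F_\varepsilon|\le\varepsilon\,\psi_0\circ h$. The majorant is itself a test function, and the functionals in Theorems 3 and 4 are positive. So it suffices to prove those two theorems for test functions.

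**The hypotheses.** The spectral hypothesis implies the algebraic one. Indeed, suppose that $\theta$ witnesses $(a,b)$-arithmeticity. Choose $t\ne0$ with $tb\in2\pi\mathbb Z$, and let $x=\theta'0$ with $\theta'\in T$ of rank one. Then $\phi(\theta P_nx)\in\phi(\theta x)+na+b\mathbb Z$ almost surely. So $w=e^{it(\phi\circ\theta-\phi)}\in\mathcal C$ satisfies $|L_t^nw(x)|=1$ for all $n$, and $L_t$ has spectral radius $1$.

Under either hypothesis, therefore, $\sigma>0$ and (10) holds on every bounded interval.

**The limit.** Let $F=g\cdot(\psi\circ h)$ be a test function, and put $\chi_n(t)=\mathbb E[g(X_n)e^{ith(X_n)/\sqrt n}]$. Then
$$\sqrt n\,\mathbb EF(X_n-u\mathbf 1)=\int e^{-itu/\sqrt n}\,\hat\psi(t/\sqrt n)\,\chi_n(t)\,dt.\tag{14}$$
For fixed $m$, the sequence $h(X_n)-h(X_{n-m})$ is tight, because it equals $M_n-M_{n-m}$ once $n-m\ge\tau$. Hence
$$\chi_n(t)=\mathbb E\big[Q^mg(X_{n-m})\,e^{ith(X_{n-m})/\sqrt n}\big]+o(1).$$
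By (9), $Q^mg\to\nu(g)$ uniformly as $m\to\infty$. With Theorem 1(a), this gives $\chi_n(t)\to\nu(g)e^{-\sigma^2t^2/2}$.

By (10), $|\hat\psi(t/\sqrt n)\chi_n(t)|\le Ce^{-ct^2}$. So this product converges in $L^1(dt)$ to $\hat\psi(0)\nu(g)e^{-\sigma^2t^2/2}$. Uniformly in $u$, (14) therefore equals
$$\hat\psi(0)\,\nu(g)\,\frac{\sqrt{2\pi}}{\sigma}\,e^{-u^2/(2n\sigma^2)}+o(1).$$
Multiplying by $\sigma\sqrt{2\pi}$ proves the theorem. ∎

## 7. Proof of Theorem 4

In this section $\gamma>0$. We write each test function as $\Psi(x)-\mathbb E\Psi(Ax)$, so that the series telescopes.

**The resolvent near $0$.** Multiplication by $e^{it(h-\phi)}$ conjugates $Q_t$ to $L_t$, so $G_t=(I-Q_t)^{-1}$ exists for $t\ne0$. By (6), $t\mapsto Q_t$ is Lipschitz in operator norm, so $G_t$ is continuous for $t\ne0$. Also $(I-Q_t)1=-i\gamma t+O(t^2)$ in $\mathcal C$. Hence, uniformly for $\|g\|_\infty\le1$,
$$(I-Q_t)\Big(\frac{i\nu(g)}{\gamma t}+Rg\Big)=g+O(|t|).$$
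Applying $G_t$ gives
$$b_t:=G_tg-\frac{i\nu(g)}{\gamma t}=Rg+O(|t|\,\|G_t\|).$$
Taking the supremum over $g$, we find $\|G_t\|\le C/|t|+C|t|\,\|G_t\|$ for small $t$. So $|t|\,\|G_t\|$ is bounded near $0$. Consequently $\|b_t\|_\infty$ is bounded on bounded subsets of $\mathbb R\setminus\{0\}$.

**Telescoping.** For a test function $F=g\cdot(\psi\circ h)$, define the bounded continuous function
$$\Psi(x)=\frac{\nu(g)}\gamma\int_{h(x)}^\infty\psi(r)\,dr+\int\hat\psi(t)e^{ith(x)}b_t(x)\,dt.$$
Using Fubini and the identity $\int_r^{r'}\psi=\int\hat\psi(t)\frac it(e^{itr}-e^{itr'})\,dt$, we get
$$\Psi(x)-\mathbb E\Psi(Ax)=\int\hat\psi(t)e^{ith(x)}\,(I-Q_t)\Big(\frac{i\nu(g)}{\gamma t}+b_t\Big)(x)\,dt=F(x).$$
Therefore
$$\sum_{1\le n<m}\mathbb EF(X_n-a\mathbf 1)=\mathbb E\Psi(X_1-a\mathbf 1)-\mathbb E\Psi(X_m-a\mathbf 1).\tag{15}$$
By the Riemann–Lebesgue lemma, for each $x$, the value $\Psi(x+r\mathbf 1)$ tends to $0$ as $r\to+\infty$ and to $\alpha(F)/\gamma$ as $r\to-\infty$.

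The bounded projective functions $\Psi_\ell(x)=\sup\{|\Psi(x+r\mathbf 1)|:h(x)+r\ge\ell\}$ thus decrease to $0$ as $\ell\to\infty$. Now $h(X_m)\to+\infty$ in probability, and $\bar X_m=\bar Y_m$ for $m\ge\tau$. So for every $\ell$,
$$\limsup_m\mathbb E|\Psi(X_m-a\mathbf 1)|\le\nu(\Psi_\ell).$$
Hence the last term of (15) tends to $0$, and the full series equals $\mathbb E\Psi(X_1-a\mathbf 1)$. Dominated convergence gives both limits. ∎

## 8. Proof of Theorem 5

Again $\gamma=0$. We work with the real functions in $\mathcal C$. By (6), the operators $H_zg(x)=\mathbb E[e^{z\xi(A,x)}g(Ax)]$ are given by a norm-convergent power series for small real $z$. Consider the equation
$$H_z(1+v)=\lambda(1+v),\qquad(\lambda,v)\in\mathbb R\times\ker\nu.$$
At $z=0$ it has the solution $(1,0)$. Its linearization there is $(\dot\lambda,\dot v)\mapsto(Q-I)\dot v-\dot\lambda$, which has the bounded inverse $g\mapsto(-\nu(g),-Rg)$. The implicit function theorem gives a smooth solution $(\lambda(z),v_z)$ near $z=0$, with $\|v_z\|_\infty\le\frac12$.

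Differentiating the equation at $0$ and using $\mathbb E\,\xi(A,x)=0$ gives $\lambda'(0)=0$ and $v_0'=0$. Differentiating twice and applying $\nu$ gives $\lambda''(0)=\sigma^2$. So $\Lambda=\log\lambda$ satisfies $\Lambda(0)=\Lambda'(0)=0$, and $\Lambda''>0$ near $0$.

Since $H_z$ is positive, $H_z^n1$ is within a factor $3$ of $\lambda(z)^n$. Also, $\phi(X_n)$ differs from $h(X_n)-h(X_0)$ by a bounded amount. Therefore
$$\tfrac1n\log\mathbb Ee^{z\phi(X_n)}\to\Lambda(z).\tag{16}$$
Define $J(\Lambda'(z))=z\Lambda'(z)-\Lambda(z)$. Then $J(0)=0$ and $J'(\Lambda'(z))=z$, so $J$ is strictly convex and positive away from $0$.

We conclude with Cramér's change of measure. Let $\varepsilon=\Lambda'(z)$ with $z>0$ small. Markov's inequality and (16) give
$$\mathbb P(\phi(X_n)>n\varepsilon)\le e^{-nJ(\varepsilon)+o(n)}.$$
For $z'$ slightly larger than $z$, consider the probability with density proportional to $e^{z'\phi(X_n)}$. Under it, (16) and Markov's inequality show that $\phi(X_n)/n\to\Lambda'(z')>\varepsilon$ in probability. Undoing the change of measure gives
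$$\mathbb P(\phi(X_n)>n\varepsilon)\ge e^{-nJ(\Lambda'(z'))-o(n)}.$$
Let $z'\downarrow z$. The lower tail is treated in the same way with $z<0$. ∎
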